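\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\kk{\Bbbk}
\def\sK{\mathcal K}
\def\sL{\mathcal L}
\def\sM{\mathcal M}
\def\sH{\mathcal H}
\def\zk{\mathcal Z_{\mathcal K}}
\def\HH{\mathit{HH}}
\def\CH{\mathit{CH}}
\def\rHH{\overline{\mathit{HH}}}
\def\rCH{\overline{\mathit{CH}}}
\def\rH{\widetilde H}
\def\mm{\mathfrak m}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{gluing}}
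\newtheorem*{introB}{Theorem \ref{hard}}
\newtheorem*{introC}{Theorem \ref{tables}}
\newtheorem*{introD}{Theorem \ref{integral}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\title[Gluing and realisation for double cohomology]{Gluing and realisation for the double cohomology of moment-angle complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{moment-angle complex, double cohomology, Mayer--Vietoris sequence, Lyubeznik numbers}

\begin{document}

\begin{abstract}
We compute the double cohomology $\HH^*(\zk)$ when $\sK$ is glued from two arbitrary simplicial complexes along an arbitrary full subcomplex. This gives a necessary and sufficient condition for $\HH^*(\zk)$ to be $\Z\oplus\Z$ in bidegrees $(0,0)$ and $(-1,4)$, a property which we show is coNP-hard to recognise. We then determine all bigraded Poincar\'e polynomials of double cohomology, and all the integral groups for complexes with a missing edge. As a by-product we determine all Lyubeznik tables of local rings containing a field.
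\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Double cohomology of $\zk$.}
For a simplicial complex $\sK$ with vertex set $V$, the cohomology of the moment-angle complex $\zk$ is the sum of the groups $\rH^*(\sK_I)$ over all full subcomplexes $\sK_I$. The signed sum of the restrictions from $\sK_I$ to the $\sK_{I\setminus i}$ is a differential $d'$. The resulting complex $\CH^*(\zk)$ and its cohomology $\HH^*(\zk)$, the \emph{double cohomology}, were introduced by Limonchenko, Panov, Song and Stanley~\cite{LPSS}. We abbreviate them to $\CH(\sK)$ and $\HH(\sK)$, and put
\[
  \HH^{[k,q]}(\sK)=\HH^{-k,\,2(k+q)}(\zk).
\]
This group comes from the $\rH^{q-1}(\sK_I)$ with $|I|=k+q$, and we call $q$ its \emph{row}. The bidegrees $(0,0)$ and $(-1,4)$ become $[0,0]$ and $[1,1]$. We write $G[k,q]$ for a module $G$ placed in position $[k,q]$.

\subsection*{Earlier computations.}
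By \cite[Theorem~6.7]{LPSS}, attaching a simplex to any complex along a proper face produces either a simplex or a complex with
\begin{equation}\label{ranktwo}
  \HH(\sK)\cong\Z[0,0]\oplus\Z[1,1].
\end{equation}
By \cite[Theorem~7.2]{LPSS}, a cycle of length at least five has double cohomology $\Z^4$. Stanley and Valenzuela Ruiz~\cite{SV} extended the first result to any two complexes glued along a simplex. They also found a complex satisfying~\eqref{ranktwo} which is not of this form, and left open the problem of characterising~\eqref{ranktwo}. Valenzuela Ruiz~\cite[Theorem~4.11]{Va} extended the second result to connected sums of spheres, with field coefficients. Answering a question of~\cite{LPSS}, Han~\cite{Han} realised total rank~$6$, and Zhang and Zhong~\cite{ZZ} realised every even total rank.

\subsection*{Results.}
We remove the hypothesis on the subcomplex along which one glues, and we pass from the total rank to the whole bigraded table.

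\smallskip
\noindent\textbf{(1)} \emph{Gluing.}
\smallskip

Let $\sK=\sK_1\cup_\sL\sK_2$, where $\sL$ is a proper, possibly empty, full subcomplex of both $\sK_1$ and $\sK_2$. Denote the vertex sets of $\sK_1,\sK_2,\sL$ by $V_1,V_2,S$. For $I\subset V$ put
\begin{equation}\label{defQ}
  Q^q(I)=\coker\bigl(\rH^{q-1}(\sK_{I\cap V_1})\oplus\rH^{q-1}(\sK_{I\cap V_2})\to\rH^{q-1}(\sL_{I\cap S})\bigr).
\end{equation}
The signed sum of restrictions makes $\bigoplus_IQ^q(I)$ a complex graded by $|I|$. Let $H_*(Q^q)$ be its homology, and put $B^{[k,q]}=H_{k+q+2}(Q^q)$.

\begin{introA}
For any $\sK=\sK_1\cup_\sL\sK_2$, with coefficients in $\Z$ or in a field,
\[
  \HH^{[k,q]}(\sK)\cong B^{[k,q]}\oplus B^{[k-1,q-1]}.
\]
Up to isomorphism, $B$ depends only on $\sK$. Its row $0$ is the coefficient ring in position $[0,0]$.
\end{introA}

If $\sL$ is a simplex, then $Q^q=0$ for $q\ge1$, and we recover the gluing theorems of \cite{LPSS} and~\cite{SV}. If $\sL$ is the boundary of a simplex, we obtain the integral double cohomology of a connected sum of any two closed manifolds (Corollary~\ref{connsum}). This includes the cycles and the spheres above.

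\smallskip
\noindent\textbf{(2)} \emph{Rank two.}
\smallskip

A complex satisfies \eqref{ranktwo} if and only if it has a decomposition as above with $Q^q$ acyclic for all $q\ge1$ (Corollary~\ref{criterion}). This criterion is homological, whereas \cite{LPSS} asked whether a combinatorial decomposition characterises~\eqref{ranktwo}. The next theorem shows that no condition with certificates checkable in polynomial time can do so, unless $\mathrm{NP}=\mathrm{coNP}$.

\begin{introB}
Deciding \eqref{ranktwo} is coNP-hard, and computing the rank of $\HH(\sK)$ is \#P-hard, already for triangle-free graphs $\sK$.
\end{introB}

\noindent\textbf{(3)} \emph{All bigraded ranks.}
\smallskip

If $\sK$ is not a simplex, let $\nu(\sK)\ge1$ be the largest $s$ such that any $s$ vertices span a face. For a field $\F$ put $P_\sK(z,t)=\sum_{k,q}\dim\HH^{[k,q]}(\sK;\F)\,z^kt^q$.

\begin{introC}
Let $\F$ be a field and $s\ge1$. The polynomials $P_\sK$ with $\nu(\sK)=s$ are exactly the polynomials
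\[
  1+zt^s+\sum_{k\ge1}\ \sum_{q\ge s}\ \sum_{r=1}^{s}c_{k,q,r}\,z^kt^q(1+zt^r)
\]
with non-negative integers $c_{k,q,r}$, almost all zero. Each of them is realised, for all fields at once, by a complex whose integral double cohomology is free.
\end{introC}

Setting $z=t=1$ recovers the theorem of Zhang and Zhong.

\smallskip
\noindent\textbf{(4)} \emph{Torsion.}
\smallskip

The complexes with $\nu(\sK)=1$ are those with a missing edge. They include all flag complexes other than simplices. For them we obtain the full integral answer.

\begin{introD}
A finitely generated bigraded abelian group $G$ is the double cohomology of a complex with a missing edge if and only if $G^{[k,q]}\cong B^{[k,q]}\oplus B^{[k-1,q-1]}$ for a bigraded group $B$ such that $B^{[0,0]}=\Z$, all other nonzero $B^{[k,q]}$ have $k,q\ge1$, and all $B^{[1,q]}$ are free.
\end{introD}

For $\nu(\sK)\ge2$ we determine the possible ranks, but not the possible torsion.

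\subsection*{Lyubeznik numbers.}
By work of \`Alvarez Montaner and Vahidi~\cite{AV}, the coefficients of $P_\sK$ can be read as the Lyubeznik numbers of the face ring of the Alexander dual of $\sK$. The problem of describing all Lyubeznik tables is discussed in~\cite[\S2]{AY}, and was solved in dimension at most two in~\cite{Wa}. Our constructions solve it in every dimension (Theorem~\ref{lyub}).

\subsection*{Outline}
Section~\ref{sec_prel} fixes notation. In Section~\ref{sec_ss} we bound the length of the spectral sequence of the Koszul bicomplex. The gluing theorem is proved in Section~\ref{sec_glue} and applied to rank two in Section~\ref{sec_two}. Section~\ref{sec_real} contains the realisation theorems. Lyubeznik tables and open questions are treated in Section~\ref{sec_further}.

\section{Preliminaries}\label{sec_prel}

The coefficient ring $\kk$ is $\Z$ or a field. Simplicial complexes are finite and, unless stated otherwise, have no ghost vertices. We use the convention $\rH^{-1}(\{\varnothing\})=\kk$. The full simplex on $V$ is $\Delta_V$, and a \emph{missing face} is a minimal non-face. Thus the smallest missing faces of $\sK$ have $\nu(\sK)+1$ vertices.

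\subsection{Cubes}
A \emph{cube} on an ordered set $V$ is a contravariant functor $F$ from the subsets of $V$ to $\kk$-modules; compare~\cite[\S2]{KSV}. Its complex $C(F)=\bigoplus_IF(I)$ is graded by $|I|$ and has differential
\[
  \alpha\mapsto\sum_{i\in I}\varepsilon(i,I)\,\alpha|_{I\setminus i}\quad(\alpha\in F(I)),\qquad
  \varepsilon(i,I)=(-1)^{\#\{j\in I\colon j<i\}}.
\]
We write $H_\ell(F)$ for the homology. The functor $C$ is exact, and reordering $V$ gives an isomorphic complex.

For $T\subset V$, the \emph{$T$-filtration} of $C(F)$ is the filtration by $|I\setminus T|$. If $T$ comes first in the order, its graded pieces are sums of the complexes of the cubes $J\mapsto F(J\cup I')$ on $T$, where $I'\subset V\setminus T$. Taking $T=\{v\}$ gives the following well-known fact, which is also the main tool of~\cite{SV}.

\begin{lemma}\label{const}
If there is $v\in V$ such that $F(I\cup v)\to F(I)$ is an isomorphism for all $I\not\ni v$, then $F$ is acyclic.
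\end{lemma}

Put $\sH^q(I)=\rH^{q-1}(\sK_I)$. Up to the sign of the differential, row $q$ of $\CH(\sK)$ is $C(\sH^q)$, so $\HH^{[k,q]}(\sK)=H_{k+q}(\sH^q)$. For $T\subset V$, the complex $\CH(\sK_T)$ is a subcomplex of $\CH(\sK)$.

\subsection{The Koszul bicomplex}
Let $\Lambda_\sK=\Lambda[u_i\colon i\in V]\otimes\kk[\sK]$, where $\kk[\sK]$ is the face ring with generators $v_i$. Give both $u_i$ and $v_i$ the multidegree $e_i\in\Z^V$. Define odd derivations by $du_i=v_i$, $d'u_i=1$ and $dv_i=d'v_i=0$. They anticommute.

\begin{theorem}[{\cite[\S3.2, \S4.5]{BP}, \cite[\S4]{LPSS}}]\label{koszul}
The $d$-cohomology of $\Lambda_\sK$ vanishes in multidegrees which are not squarefree. The part of $(\Lambda_\sK,d)$ of multidegree $I\subset V$ is isomorphic to the augmented cochain complex of $\sK_I$, the cochain dual to $\sigma$ corresponding to $\prod_{i\in\sigma}\varepsilon(i,I)\cdot u_{I\setminus\sigma}v_\sigma$. This also holds if $\sK$ has ghost vertices. The derivation $d'$ induces the differential of $\CH(\sK)$, which is therefore a differential graded algebra.
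\end{theorem}

Position $[k,q]$ corresponds to degree $k$ in the $u_i$ and degree $q$ in the $v_i$.

\begin{lemma}\label{low}
Let $\nu(\sK)=s$, and let $T$ be a missing face with $s+1$ vertices.
\begin{itemize}
\item[(a)] $\CH^{[0,0]}(\sK)=\kk$, and all other nonzero $\CH^{[k,q]}(\sK)$ have $k\ge1$ and $q\ge s$.
\item[(b)] $\HH^{[1,q]}(\sK)$ is free for every $q$.
\item[(c)] $\CH(\sK_T)=\kk[0,0]\oplus\kk[1,s]$ is a direct summand of the complex $\CH(\sK)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I\ne\varnothing$. The complex $\sK_I$ contains the $(s-1)$-skeleton of $\Delta_I$, so $\rH^{q-1}(\sK_I)=0$ for $q<s$. This group also vanishes for $|I|\le q$. This proves~(a).

For $|I|=q+1$, the group $\rH^{q-1}(\sK_I)$ is nonzero only if $I$ is a missing face. For a non-face $\sigma$, the class $x_\sigma=[u_iv_{\sigma\setminus i}]$ does not depend on $i\in\sigma$. The $x_\sigma$ with $\sigma$ a missing face and $|\sigma|=q+1$ form a basis of $\CH^{[1,q]}(\sK)$, and $x_\sigma=0$ if $\sigma$ is not minimal.

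Now let $|I|=q+2$. Identifying $u_Jv_{I\setminus J}$ with $J$, we see that the multidegree $I$ part of $\Lambda_\sK$ is the augmented chain complex of $\Delta_I$ modulo that of $N=\{J\subset I\colon I\setminus J\notin\sK\}$. Its homology in $u$-degree $2$ is $\rH_0(N)$, which is generated by differences of vertices of $N$. Hence it is generated by the classes $[u_iu_jv_{I\setminus\{i,j\}}]$ with $I\setminus i$ and $I\setminus j$ non-faces. The differential $d'$ sends such a class to $x_{I\setminus i}-x_{I\setminus j}$.

Thus $\HH^{[1,q]}(\sK)$ arises from a free module by identifying some basis elements with each other or with zero, which proves~(b). For $q=s$ all the non-faces $I\setminus i$ are minimal. So $1\mapsto1$, $x_\sigma\mapsto x_T$ for $|\sigma|=s+1$ defines a retraction of complexes, which proves~(c).
\end{proof}

With $T$ as in the lemma, put $\rCH(\sK)=\CH(\sK)/\CH(\sK_T)$, and let $\rHH(\sK)$ be its cohomology. Then
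\begin{equation}\label{reduced}
  \HH(\sK)\cong\kk[0,0]\oplus\kk[1,s]\oplus\rHH(\sK).
\end{equation}
By cancellation of finitely generated modules, the isomorphism type of $\rHH(\sK)$ does not depend on $T$.

\section{The spectral sequence of the bicomplex}\label{sec_ss}

Put $D=d+d'$, and let $F_\ell\subset\Lambda_\sK$ be spanned by the monomials with $k+q\le\ell$. This filtration is multiplicative and preserved by $D$. Its spectral sequence has $(E_1,d_1)=\CH(\sK)$ and $E_2=\HH(\sK)$, and
\[
  d_{r+1}\colon E_{r+1}^{[k+1,q+r]}\to E_{r+1}^{[k,q]}.
\]
An element $p$ with $Dp=1$ is written down in \cite[Remark~4.7]{LPSS}. We use its filtration degree to bound the length of the differentials.

\begin{proposition}\label{short}\
\begin{itemize}
\item[(a)] If $\nu(\sK)=s$, then $E_{s+2}=0$.
\item[(b)] Let $\{a,b\}$ be a missing edge and $x=-[u_bv_a]$. Then the kernel of multiplication by $x$ on $\HH(\sK)$ is $x\HH(\sK)$, and this is a direct summand of $\HH(\sK)$.
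\end{itemize}
\end{proposition}

\begin{proof}
Let $\{1,\ldots,s+1\}$ be a missing face, and put
\[
  p=\sum_{j=1}^{s+1}(-1)^{j-1}u_jv_1\cdots v_{j-1}\in F_{s+1}.
\]
Since $Du_j=1+v_j$, we have $Dp=1+(-1)^sv_1\cdots v_{s+1}=1$. Therefore
\begin{equation}\label{contr}
  w=D(pw)+p\,Dw\qquad\text{for all }w\in\Lambda_\sK.
\end{equation}
If $w\in F_\ell$ and $Dw\in F_{\ell-s-2}$, then $pw\in F_{\ell+s+1}$ and $p\,Dw\in F_{\ell-1}$. So $w$ represents zero in $E_{s+2}$, which proves~(a).

In (b), the element $p=u_a-u_bv_a$ represents $x$ in $E_2$, and \eqref{contr} gives $\alpha=d_2(x\alpha)+x\,d_2\alpha$ for $\alpha\in\HH(\sK)$. Hence $x\alpha=0$ implies $\alpha=x\,d_2\alpha$. As $x^2=0$, the kernel of $x$ is $x\HH(\sK)$, and $\alpha\mapsto x\,d_2\alpha$ is a retraction onto it.
\end{proof}

The bound in (a) is attained by cyclic polytopes, which will be our building blocks.

\begin{proposition}\label{cyclic}
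Let $k,r\ge1$, and let $\sK$ be the boundary of the cyclic $2r$-polytope with $2r+k+1$ vertices. Then $\nu(\sK)=r$ and $\rHH(\sK)\cong\kk[k,r]\oplus\kk[k+1,2r]$.
\end{proposition}

\begin{proof}
The complex $\sK$ is a $(2r-1)$-sphere in which any $r$ vertices span a face~\cite[Lecture~0]{Zi}. Let $\varnothing\ne I\ne V$. Then $\rH^j(\sK_I)=0$ for $j<r-1$. By Alexander duality, $\rH^j(\sK_I)\cong\rH_{2r-2-j}(\sK_{V\setminus I})=0$ for $j>r-1$. So outside row $r$, the complex $\CH(\sK)$ consists of $\kk[0,0]$ and $\kk[k+1,2r]$.

As $k\ge1$, the only differential on $E_2$ or later which can be nonzero is $d_{r+1}$. The spectral sequence ends at zero, so the sequences
\[
  0\to\HH^{[j+1,2r]}(\sK)\to\HH^{[j,r]}(\sK)\to\HH^{[j-1,0]}(\sK)\to0
\]
are exact. Row $r$ is therefore $\kk[1,r]\oplus\kk[k,r]$. In particular $\nu(\sK)=r$, by Lemma~\ref{low}(a).
\end{proof}

\section{Gluing along a full subcomplex}\label{sec_glue}

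A decomposition $\sK=\sK_1\cup_\sL\sK_2$ amounts to a pair of proper subsets $V_1,V_2\subset V$ such that every face lies in one of them. It exists if and only if $\sK$ has a missing edge $\{a,b\}$, since one can then take $V_1=V\setminus b$ and $V_2=V\setminus a$. Recall the cubes $Q^q$ from~\eqref{defQ} and the groups $B^{[k,q]}=H_{k+q+2}(Q^q)$.

\begin{theorem}\label{gluing}
For any $\sK=\sK_1\cup_\sL\sK_2$, with coefficients in $\Z$ or in a field,
\[
  \HH^{[k,q]}(\sK)\cong B^{[k,q]}\oplus B^{[k-1,q-1]}.
\]
Up to isomorphism, $B$ depends only on $\sK$. Its row $0$ is the coefficient ring in position $[0,0]$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to a missing edge.}
Choose vertices $a\notin V_2$ and $b\notin V_1$. Then $\{a,b\}$ is a missing edge. Let $\sH_1^q$, $\sH_2^q$, $\sH_\sL^q$ be the cubes on $V$ sending $I$ to the values of $\sH^q$ at $I\cap V_1$, $I\cap V_2$, $I\cap S$. They are acyclic by Lemma~\ref{const}, applied with $v=b$ or $v=a$. The Mayer--Vietoris sequences of the $\sK_I$ give exact sequences of cubes
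\[
  0\to Q^{q-1}\xrightarrow{\delta}\sH^q\to Z^q\to0,\qquad
  0\to Z^q\to\sH_1^q\oplus\sH_2^q\to\sH_\sL^q\to Q^q\to0.
\]
The second gives $H_\ell(Z^q)\cong H_{\ell+2}(Q^q)$. The first then gives an exact sequence
\[
  H_\ell(Q^{q-1})\to H_\ell(\sH^q)\to H_{\ell+2}(Q^q)\to H_{\ell-1}(Q^{q-1})\to H_{\ell-1}(\sH^q).
\]
The inclusions $V_1\subset V\setminus b$ and $V_2\subset V\setminus a$ induce a map from this sequence for the pair $(V\setminus b,V\setminus a)$ to the sequence for $(V_1,V_2)$. The map is the identity on $H_*(\sH^q)$. By the five lemma and induction on $q$, starting from $Q^{-1}=0$, it is an isomorphism on every $H_*(Q^q)$. So we may assume that $V_1=V\setminus b$, $V_2=V\setminus a$ and $S=V\setminus\{a,b\}$. We order $V$ so that it begins with $a,b$.

\smallskip
\emph{Step 2: $\delta$ is multiplication by $\pm x$.}
Here $x=-[u_bv_a]$. Write $H_I=\rH^*(\sK_I)$, and abbreviate $I\cup\{a,b\}$ to $Iab$, and so on. The module $Q^q(I)$ vanishes unless $a,b\in I$, since otherwise one of the two restrictions in~\eqref{defQ} is the identity.

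Let $I\subset S$. Regard $\sK_1,\sK_2,\sL$ as complexes on $V$ with ghost vertices. By Theorem~\ref{koszul}, the Mayer--Vietoris sequence of $\sK_{Iab}$ comes from the multidegree $Iab$ part of
\[
  0\to\Lambda_\sK\to\Lambda_{\sK_1}\oplus\Lambda_{\sK_2}\to\Lambda_\sL\to0.
\]
If a cocycle $w$ of multidegree $I$ represents $\alpha\in H_I$, then $u_au_bw\in\Lambda_\sL$ represents $\alpha$ in multidegree $Iab$. It lifts to $(u_au_bw,0)$. The $d$-coboundary of this lift is $(v_au_bw,0)$, because $v_b=0$ in $\kk[\sK_1]$. This is the image of $v_au_bw\in\Lambda_\sK$, because $v_a=0$ in $\kk[\sK_2]$. Thus the connecting map $H_I\to H_{Iab}$ is multiplication by $\pm x$.

If $I$ meets $\{a,b\}$, then $xH_I=0$, as the multidegree is not squarefree. Writing $\CH=\CH(\sK)$, we conclude that $\delta$ identifies $\bigoplus_qC(Q^{q-1})$ with the subcomplex $x\CH$. Hence $W=H(x\CH,d')$ satisfies
\begin{equation}\label{WB}
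  W^{[k,q]}\cong H_{k+q}(Q^{q-1})=B^{[k-1,q-1]}.
\end{equation}

\smallskip
\emph{Step 3: splitting.}
Multiplication by $x$ anticommutes with $d'$. It maps $\CH/x\CH$ onto $x\CH$ with kernel $\Ann(x)/x\CH$. The graded pieces of the $\{a,b\}$-filtration of this kernel are sums of the complexes
\[
  0\to H_{Iab}/xH_I\to H_{Ia}\oplus H_{Ib}\to\ker(x\colon H_I\to H_{Iab})\to0,\qquad I\subset S.
\]
These are exact by Step~2 and the Mayer--Vietoris sequence. So multiplication by $x$ induces an isomorphism $H(\CH/x\CH)\cong W$. The homology sequence of $x\CH\subset\CH$ becomes
\[
  \cdots\to W\xrightarrow{\,i\,}\HH(\sK)\xrightarrow{\,\pi\,}W\xrightarrow{\,c\,}W\xrightarrow{\,i\,}\cdots.
\]
Here $i\pi$ is multiplication by $x$, the map $\pi$ sends position $[k,q]$ to $[k+1,q+1]$, and $c$ lowers the row by one. By Proposition~\ref{short}(b),
\[
  x\HH(\sK)\subset\im i=\ker\pi\subset\ker(i\pi)=x\HH(\sK),
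\]
so all these modules coincide. The equality $\ker\pi=\ker(i\pi)$ says that $\ker i\cap\im\pi=0$, that is, $\im c\cap\ker c=0$. Since $c$ is nilpotent, this forces $c=0$.

Therefore $\pi$ is surjective and $i$ is injective. The image of $i$ is $x\HH(\sK)$, which is a direct summand. So $\HH^{[k,q]}(\sK)\cong W^{[k+1,q+1]}\oplus W^{[k,q]}$, and the formula follows from~\eqref{WB}.

The formula determines the rows of $B$ one after another, by cancellation. For $q=0$ it gives $B^{[k,0]}\cong\HH^{[k,0]}(\sK)$, and Lemma~\ref{low}(a) applies.
\end{proof}

The \emph{connected sum} of two triangulated manifolds is obtained by identifying a facet of one with a facet of the other and deleting that facet.

\begin{corollary}\label{connsum}
Let $\sK$ be a connected sum of two closed connected triangulated manifolds of dimension $n-1\ge1$, and let $m$ be the number of its vertices. Put $G=\Z$ if both manifolds are orientable, and $G=\Z/2$ otherwise. Then
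\[
  \HH(\sK;\Z)\cong\Z[0,0]\oplus\Z[1,1]\oplus G[m-n-1,n-1]\oplus G[m-n,n].
\]
\end{corollary}

\begin{proof}
Let $\sM_1,\sM_2$ be the manifolds and $\sigma$ the common facet. Take $\sK_j=\sM_j\setminus\{\sigma\}$ and $\sL=\partial\sigma$. For $q\ge1$, the group $Q^q(I)$ vanishes unless $q=n-1$ and $\sigma\subset I$. In that case there is an exact sequence
\[
  \rH^{n-2}(\sK_{I\cap V_j})\to\rH^{n-2}(\partial\sigma)=\Z\to\rH^{n-1}\bigl((\sM_j)_{I\cap V_j}\bigr)\to0,
\]
since a proper subcomplex of $\sM_j$ has no cohomology in degree $n-1$. For the same reason, the first map is onto unless $V_j\subset I$. If $V_j\subset I$, its image is $0$ or $2\Z$, according to whether $\sM_j$ is orientable or not. So $Q^{n-1}(V)=G$, and $Q^{n-1}(I)=0$ for $I\ne V$. Thus $B=\Z[0,0]\oplus G[m-n-1,n-1]$.
\end{proof}

\section{The case of rank two}\label{sec_two}

In this section $\kk=\Z$.

\begin{corollary}\label{criterion}
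The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\HH(\sK)\cong\Z[0,0]\oplus\Z[1,1]$;
\item[(b)] for some decomposition $\sK=\sK_1\cup_\sL\sK_2$, all $Q^q$ with $q\ge1$ are acyclic;
\item[(c)] $\sK$ has a missing edge, and for every decomposition all $Q^q$ with $q\ge1$ are acyclic.
\end{itemize}
\end{corollary}

\begin{proof}
If $\HH^{[1,1]}(\sK)\ne0$, then $\sK$ has a missing edge by Lemma~\ref{low}(a). The rest follows from Theorem~\ref{gluing}.
\end{proof}

\begin{example}
Suppose that $\rH^j(\sK_{I\cap V_1})\to\rH^j(\sL_{I\cap S})$ is onto for all $I$ and all $j\ge0$. Then $Q^q=0$ for $q\ge1$, so \eqref{ranktwo} holds whatever $\sK_2$ is. This happens in each of the following cases:
\begin{itemize}
\item $\sL$ is a simplex, possibly empty;
\item $\sL$ is the $n$-skeleton of a simplex and $\dim\sK_1\le n$;
\item $\sL$ is the boundary of a simplex and $|\sL|$ is a retract of $|\sK_1|$.
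\end{itemize}
The last case covers the complex with facets $123$, $134$, $145$, $234$, $245$, given in~\cite{SV} as an example which does not split along a simplex. Take $V_1=\{1,2,4,5\}$ and $V_2=\{1,2,3,4\}$.
\end{example}

We now show that testing the criterion is hard. Suppose that a family $\mathcal F$ of subsets of $V$ contains every set lying between two of its members. We identify $\mathcal F$ with the cube which is $\Z$ on $\mathcal F$, with identity maps, and zero elsewhere. An example is the family $\Ind(G)$ of independent sets of a graph $G$.

\begin{lemma}\label{dom}
Let $Y$ be an independent set of $G$. Let $\mathcal D$ be the family of independent sets $J$, disjoint from $Y$, such that every vertex of $Y$ has a neighbour in $J$. Then $H_*(\Ind(G))\cong H_*(\mathcal D)$.
\end{lemma}

\begin{proof}
Use the $Y$-filtration. The piece indexed by an independent set $J$ is the constant cube on the set of vertices of $Y$ with no neighbour in $J$. It is acyclic unless that set is empty. So the first page of the spectral sequence is $C(\mathcal D)$, and there is no room for higher differentials.
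\end{proof}

The graph $G$ in the next proof is of the kind used in~\cite{RS} to study Euler characteristics. The passage from $G$ to $\Gamma$ is due to Csorba~\cite{Cs}.

\begin{theorem}\label{hard}
Deciding \eqref{ranktwo} is coNP-hard, and computing the rank of $\HH(\sK)$ is \#P-hard, already for triangle-free graphs $\sK$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a formula in conjunctive normal form with $n\ge1$ variables and $N$ satisfying assignments. It suffices to construct, in polynomial time, a triangle-free graph $\sK$ with $\HH(\sK)$ free of rank $2+2N$. Indeed, by~\eqref{reduced}, this graph satisfies \eqref{ranktwo} exactly when $N=0$.

Let $G$ have a triangle $\{\xi_i,\bar\xi_i,y_i\}$ for each variable $\xi_i$, and a vertex for each clause, joined to the literals of that clause. Apply Lemma~\ref{dom} with $Y$ consisting of the $y_i$ and the clauses. Then $\mathcal D$ consists of the satisfying assignments, which all have $n$ elements. So $H_*(\Ind(G))\cong\Z^N$.

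Let $U$ and $E$ be the sets of vertices and edges of $G$, and let $\Gamma$ be the bipartite incidence graph on $U\sqcup E$. Apply Lemma~\ref{dom} to $\Gamma$ with $Y=E$. Now $\mathcal D$ consists of the complements in $U$ of the independent sets of $G$. Up to signs and regrading, $C(\mathcal D)$ is dual to $C(\Ind(G))$. So $H_*(\Ind(\Gamma))\cong\Z^N$.

Form $\sK$ from $\Gamma$ by adding a vertex $u$ joined to all of $U$, a vertex $e$ joined to all of $E$, and a vertex $b$ joined to $u$ and $e$. This graph has no triangles. Take $V_1=V\setminus b$ and $V_2=\{u,e,b\}$, so that $\sL$ consists of the two points $u,e$. Then $Q^q=0$ for $q\ge2$. The group $Q^1(I)$ is $\Z$ if $u$ and $e$ are connected in both $\sK_{I\cap V_1}$ and $\sK_{I\cap V_2}$, and is zero otherwise. The former happens exactly when $I=\{u,e,b\}\cup J$, where $J\subset U\sqcup E$ is not independent in $\Gamma$.

Thus, up to a shift, $C(Q^1)$ is the quotient of the acyclic complex of all subsets of $U\sqcup E$ by $C(\Ind(\Gamma))$. Hence $H_*(Q^1)\cong\Z^N$, and Theorem~\ref{gluing} gives $\HH(\sK)\cong\Z^{2+2N}$.
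\end{proof}

\section{Techniques for realising $\HH^*(\zk)$}\label{sec_real}

We need two operations, one which adds the groups $\rHH$ and one which moves them to a higher row.

\begin{construction}
Let $\sK_1$ and $\sK_2$ have $\nu(\sK_j)=s$. Identify a missing face of $\sK_1$ with $s+1$ vertices with such a missing face of $\sK_2$, and call it $T$. Write the vertex sets as $T\sqcup A_1$ and $T\sqcup A_2$. Define a complex $\sK_1\boxplus\sK_2$ on $T\sqcup A_1\sqcup A_2$ as follows. For $\tau\subset T$ and $\sigma_j\subset A_j$, the set $\tau\cup\sigma_1\cup\sigma_2$ is a face if
\[
  \bigl(\tau\cup\sigma_1\in\sK_1\text{ and }|\tau\cup\sigma_2|\le s\bigr)
  \quad\text{or}\quad
  \bigl(\tau\cup\sigma_2\in\sK_2\text{ and }|\tau\cup\sigma_1|\le s\bigr).
\]
This complex has $\sK_1$ and $\sK_2$ as full subcomplexes, and any $s$ of its vertices span a face. So $\nu(\sK_1\boxplus\sK_2)=s$.
\end{construction}

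\begin{theorem}\label{sum}
$\rHH(\sK_1\boxplus\sK_2)\cong\rHH(\sK_1)\oplus\rHH(\sK_2)$.
\end{theorem}

\begin{proof}
Put $\sK=\sK_1\boxplus\sK_2$. The complex $\rCH(\sK)$ contains $\rCH(\sK_1)\oplus\rCH(\sK_2)$. The quotient is the sum of the $\rH^*(\sK_I)$ over the sets $I$ meeting both $A_1$ and $A_2$. By the $T$-filtration, it suffices to fix nonempty sets $I_j\subset A_j$ and to prove that the cube
\begin{equation}\label{mixed}
  J\mapsto\rH^*(\sK_{J\cup I_1\cup I_2}),\qquad J\subset T,
\end{equation}
is acyclic.

Let $\tau\subsetneq T$ and $c=s-|\tau|\ge0$. Let $S_j^c$ be the complex of subsets of $I_j$ with at most $c$ elements, and put $N_j^\tau=\{\sigma\subset I_j\colon\tau\cup\sigma\in\sK_j\}$. Then $S_j^c\subset N_j^\tau$. The sets $\sigma\subset I_1\cup I_2$ with $\tau\cup\sigma\in\sK$ form the complex
\[
  L_\tau=(N_1^\tau*S_2^c)\cup(S_1^c*N_2^\tau).
\]
Fix vertices $w_j\in I_j$. For $c\ge1$, the complex $C_j^c=\{\sigma\subset I_j\colon|\sigma\setminus w_j|\le c-1\}$ is a cone with apex $w_j$, and $S_j^{c-1}\subset C_j^c\subset S_j^c$. Put
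\[
  M_\tau=(N_1^\tau*C_2^c)\cup(C_1^c*N_2^\tau)\subset L_\tau.
\]
This is a union of two cones whose intersection $C_1^c*C_2^c$ is a cone, so it is acyclic. For $c=0$, let $M_\tau$ be the void family, which does not even contain $\varnothing$. Since $N_j^\tau$ decreases as $\tau$ grows,
\begin{equation}\label{nested}
  L_{\tau'}\subset M_\tau\qquad\text{whenever }\tau\subsetneq\tau'\subsetneq T.
\end{equation}

By \eqref{nested}, the faces $\tau\cup\sigma$ with $\tau\subset J$, $\tau\ne T$ and $\sigma\in M_\tau$ form a subcomplex $M(J)$ of $\sK_{J\cup I_1\cup I_2}$. It is acyclic, as one sees by filtering by $|\tau|$. Again by~\eqref{nested}, no vertex of $T$ can be added to a face outside $M(J)$. So the relative cochain complex of $(\sK_{J\cup I_1\cup I_2},M(J))$ is a direct sum over $\tau$, and
\[
  \rH^{n}(\sK_{J\cup I_1\cup I_2})\cong\bigoplus_{\tau\subset J,\ \tau\ne T}\rH^{n-|\tau|}(L_\tau,M_\tau).
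\]
Under this isomorphism, restriction to a smaller $J$ is the projection. The cube~\eqref{mixed} therefore splits into cubes indexed by $\tau\subsetneq T$. Each of them is acyclic by Lemma~\ref{const}, applied with any $v\in T\setminus\tau$.
\end{proof}

\begin{construction}
For $T\subset V$ and a new vertex $y$, put
\[
  \sK^T=(\sK_T*\Delta_{V\setminus T})\cup(y*\sK).
\]
Its non-faces are the sets containing a non-face of $\sK_T$, and the sets $\sigma\cup y$ with $\sigma\notin\sK$.
\end{construction}

\begin{proposition}\label{raise}
Let $\nu(\sK)=s$. Then $\nu(\sK^\varnothing)=s+1$, while $\nu(\sK^T)=s$ if $T$ is a missing face with $s+1$ vertices. In both cases,
\[
  \rHH^{[k,q+1]}(\sK^T)\cong\rHH^{[k,q]}(\sK).
\]
\end{proposition}

\begin{proof}
The values of $\nu$ are read from the list of non-faces. Let $I\subset V$. If $I\subset T$, then $(\sK^T)_I=\sK_I$ and $(\sK^T)_{I\cup y}$ is a cone. If $I\not\subset T$, then $(\sK^T)_I$ is a cone, and $(\sK^T)_{I\cup y}$ is the union of this cone and $y*\sK_I$ along $\sK_I$. In that case $\rH^{q}((\sK^T)_{I\cup y})\cong\rH^{q-1}(\sK_I)$, naturally in $I$.

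So $\CH(\sK^T)/\CH(\sK_T)$ is $\CH(\sK)/\CH(\sK_T)$ raised by one row. If $T$ is a missing face, this is the claim. If $T=\varnothing$, cancel the summands $\kk[1,s+1]$ and $\kk[1,s]$ using~\eqref{reduced}.
\end{proof}

\begin{theorem}\label{tables}
Let $\F$ be a field and $s\ge1$. The polynomials $P_\sK$ with $\nu(\sK)=s$ are exactly the polynomials
\[
  1+zt^s+\sum_{k\ge1}\ \sum_{q\ge s}\ \sum_{r=1}^{s}c_{k,q,r}\,z^kt^q(1+zt^r)
\]
with non-negative integers $c_{k,q,r}$, almost all zero. Each of them is realised, for all fields at once, by a complex whose integral double cohomology is free.
\end{theorem}

\begin{proof}
Let $\nu(\sK)=s$, and let $c_{k,q,r}$ be the rank of $d_{r+1}\colon E_{r+1}^{[k+1,q+r]}\to E_{r+1}^{[k,q]}$. Passing from $E_{r+1}$ to $E_{r+2}$ subtracts $\sum_{k,q}c_{k,q,r}z^kt^q(1+zt^r)$ from the Poincar\'e polynomial. By Proposition~\ref{short}(a), $P_\sK$ is the sum of these expressions for $1\le r\le s$. By Lemma~\ref{low}(a), the target $[0,0]$ occurs exactly once, necessarily with $r=s$, and every other target has $k\ge1$ and $q\ge s$. So $P_\sK$ has the stated form.

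Conversely, let $k\ge1$ and $1\le r\le s\le q$. Start with the sphere of Proposition~\ref{cyclic}. Apply $\sK\mapsto\sK^\varnothing$ a total of $s-r$ times. Then apply $\sK\mapsto\sK^T$ a total of $q-s$ times, with $T$ a smallest missing face. By Proposition~\ref{raise}, the result has $\nu=s$ and
\[
  \rHH\cong\kk[k,q]\oplus\kk[k+1,q+r]
\]
for every $\kk$. Take $c_{k,q,r}$ copies of this complex for each triple $(k,q,r)$, and combine them all by $\boxplus$. Theorem~\ref{sum} and~\eqref{reduced} give the required polynomial. If all the $c_{k,q,r}$ vanish, take the boundary of an $s$-simplex.
\end{proof}

\begin{example}
The polynomial $1+2zt+z^2t^3$ has even total rank, has Euler characteristic zero, and is compatible with a spectral sequence converging to zero. It does not occur, since it needs $r=2$ while $s=1$. Raising the nonconstant terms by one row gives $1+2zt^2+z^2t^4$, which is realised by the join of two boundaries of triangles.
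\end{example}

To produce torsion we use Dowker's description of a complex by its incidence relation~\cite{Do}.

\begin{lemma}\label{dowker}
For every simplicial complex $X$ with at least one vertex, there is a graph $\sK$ with a missing edge such that
\[
  \rHH(\sK)\cong\bigoplus_{k\ge1}\Bigl(\rH_{k-1}(X)[k,1]\oplus\rH_{k-1}(X)[k+1,2]\Bigr).
\]
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices of $X$ and $\Phi$ the set of its facets. Let $\sK$ be the graph on $U\sqcup\Phi$ in which $U$ and $\Phi$ are cliques, and $v\in U$ is joined to $f\in\Phi$ exactly when $v\notin f$. It has a missing edge.

Let $\sigma\subset U$ and $\tau\subset\Phi$. The group $\rH^0(\sK_{\sigma\cup\tau})$ is $\kk$ if both sets are nonempty and $\sigma$ lies in every facet of $\tau$, and is zero otherwise. In the first case it is generated by the indicator function of $\sigma$, and these generators are compatible with restriction.

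Apply the $\Phi$-filtration to $C(\sH^1)$. The piece indexed by $\sigma\ne\varnothing$ is the complex of nonempty sets of facets containing $\sigma$. For $\sigma\in X$ its homology is $\kk$, in degree $|\tau|=1$, and for $\sigma\notin X$ the piece is zero. The first page of the spectral sequence is therefore the simplicial chain complex of $X$, and $\HH^{[k,1]}(\sK)\cong H_{k-1}(X)$.

Since $\sK$ is a graph, the rows $q\ge3$ of $\HH(\sK)$ vanish. By Theorem~\ref{gluing}, the rows $q\ge2$ of $B$ vanish and $B^{[k,1]}\cong\rH_{k-1}(X)$. The same theorem now gives the claim.
\end{proof}

\begin{theorem}\label{integral}
A finitely generated bigraded abelian group $G$ is the double cohomology of a complex with a missing edge if and only if $G^{[k,q]}\cong B^{[k,q]}\oplus B^{[k-1,q-1]}$ for a bigraded group $B$ such that $B^{[0,0]}=\Z$, all other nonzero $B^{[k,q]}$ have $k,q\ge1$, and all $B^{[1,q]}$ are free.
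\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{gluing} and Lemma~\ref{low}(a),(b), because $B^{[k,q]}$ is a summand of $\HH^{[k,q]}(\sK)$.

Conversely, for each nonzero row $q\ge1$ of $B$, choose a finite complex $X_q$ with $\rH_{k-1}(X_q)\cong B^{[k,q]}$ for all $k\ge1$. A wedge of Moore spaces together with isolated points will do, as $B^{[1,q]}$ is free. Take the graph of Lemma~\ref{dowker} for $X_q$, and apply $\sK\mapsto\sK^T$ to it $q-1$ times, with $T$ a missing edge. Combine the resulting complexes by $\boxplus$, or take two points if there are none. Proposition~\ref{raise}, Theorem~\ref{sum} and~\eqref{reduced} show that the double cohomology is $G$.
\end{proof}

\section{Further observations and questions}\label{sec_further}

\subsection{Lyubeznik tables}
Let $A$ be a Noetherian local ring of dimension $d$ containing a field. Write its completion as $R/J$, where $(R,\mm)$ is a power series ring in $n$ variables over a field. The \emph{Lyubeznik number} $\lambda_{p,i}(A)$ is the $p$th Bass number of $H_J^{n-i}(R)$ at $\mm$. It vanishes unless $0\le p\le i\le d$, see~\cite{Ly}. For a face ring one localises at the homogeneous maximal ideal.

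Let $\sK$ have $m$ vertices and $\nu(\sK)=s$, and let $\sK^\vee$ be its Alexander dual. Then $\F[\sK^\vee]$ has dimension $d=m-s-1$. By \cite[\S4]{AV}, $\lambda_{p,i}(\F[\sK^\vee])$ is the dimension of the homology in degree $i-p$ of the $(m-i)$-linear strand of the minimal resolution of the Stanley--Reisner ideal of $\sK$, with all variables set to $1$. By~\cite{Ka}, this complex is row $m-i-1$ of $\CH(\sK)$. Thus
\begin{equation}\label{dict}
  \lambda_{p,i}(\F[\sK^\vee])=\dim\HH^{[i-p+1,\,m-i-1]}(\sK;\F),\qquad0\le p\le i\le d.
\end{equation}
Let $e_{p,i}$ be the table with a single entry $1$ at $(p,i)$.

\begin{theorem}\label{lyub}
The Lyubeznik tables of $d$-dimensional Noetherian local rings containing a field are exactly the tables
\[
  e_{d,d}+\sum_{1\le r<p\le i\le d}c_{p,i,r}\,(e_{p,i}+e_{p-r-1,\,i-r})
\]
with non-negative integers $c_{p,i,r}$. Each of them is the table of a face ring over any given field.
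\end{theorem}

\begin{proof}
Necessity is the standard spectral sequence argument, see~\cite[\S2]{AY}. The spectral sequence $H_\mm^p(H_J^{n-i}(R))\Rightarrow H_\mm^{p+n-i}(R)$ consists of $D$-modules. Its $E_2$-terms have lengths $\lambda_{p,i}$, and its abutment has length one. The differential $d_{r+1}$ goes from $(p-r-1,i-r)$ to $(p,i)$. So we only have to see that the surviving term is at $(d,d)$.

Put $h=n-d$ and $\omega=\Ext^h_R(R/J,R)$. Let $f$ be the composite
\[
  \omega[-h]\to\RHom_R(R/J,R)\to R.
\]
It factors through the natural map $H_J^h(R)[-h]\to R$. At a minimal prime of $J$ of height $h$, the first arrow is an isomorphism and the second is dual to the nonzero map $R\to R/J$. So $f\ne0$. By local duality, the Matlis dual of $H^n_\mm(f)$ is the map $R\to\Hom_{D(R)}(\omega[-h],R)$ sending $1$ to $f$. Hence the edge map $H_\mm^d(H_J^h(R))\to H_\mm^n(R)$ is nonzero, as required.

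For sufficiency we use~\eqref{dict}. The table $e_{d,d}$ is that of a polynomial ring. Given $p,i,r$, take the sphere of Proposition~\ref{cyclic} with $k=i-p+1$. It has table $e_{r+k,r+k}+e_{r+1,r+k}+e_{0,k}$. Taking a cone does not change $\HH$ or $\nu$, so it increases all indices by one. After $p-r-1$ cones, the table is $e_{i,i}+e_{p,i}+e_{p-r-1,i-r}$. By Proposition~\ref{raise}, the operation $\sK\mapsto\sK^T$, with $T$ a smallest missing face, increases the dimension by one and keeps the last two terms in place. After $d-i$ such steps we reach $e_{d,d}+e_{p,i}+e_{p-r-1,i-r}$.

It remains to add the parts of two tables other than $e_{d,d}$, without changing $d$. Let $\sK_1$ and $\sK_2$ both give dimension $d$. Choose a smallest missing face $T_j$ in each. Their complements have $d$ elements, and we identify both with a set $Y$. Put $T=T_1\sqcup T_2$.

Apply $\sK\mapsto\sK^\varnothing$ to $\sK_1$ once for each vertex of $T_2$, and to $\sK_2$ once for each vertex of $T_1$. This gives complexes $\sK_1',\sK_2'$ on $Y\sqcup T$. By Proposition~\ref{raise} and~\eqref{dict}, their tables are those of $\sK_1,\sK_2$. The set $T$ is a smallest missing face of both, and hence of $\sK=\sK_1'\cap\sK_2'$.

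Every non-face of $\sK_1'$ contains $T_2$, and every non-face of $\sK_2'$ contains $T_1$. So $T$ is the only missing face of $\sK_1'\cup\sK_2'$, and $(\sK_1'\cup\sK_2')_I$ is a cone whenever $I\not\subset T$. The Mayer--Vietoris sequence gives $\rCH(\sK)\cong\rCH(\sK_1')\oplus\rCH(\sK_2')$, which completes the proof.
\end{proof}

\subsection{Questions}
Theorems~\ref{tables} and~\ref{integral} leave one part of the realisation problem open.

\begin{question}
Which torsion subgroups occur in $\HH(\sK;\Z)$ when $\nu(\sK)\ge2$?
\end{question}

The operations of Section~\ref{sec_real} do not preserve flag complexes, and a flag complex has $\HH^{[k,q]}(\sK)=0$ for $q>k$.

\begin{question}
Which polynomials $P_\sK$ occur for flag complexes?
\end{question}

\end{document}
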